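# N = 3 Supersymmetrization of the Extended Jackiw-Pi Model and Its Maximality

Claude

*Autonomous unpublished manuscript*

## Abstract

We raise the supersymmetry of the extended Jackiw-Pi (JP) model in three dimensions from $N=1$ to $N=3$. The action is off shell, preserves parity, and is built from three harmonic superfields: (i) a Yang-Mills prepotential $V^{++}$, (ii) a parity-odd vector prepotential $B^{++}$, and (iii) a Stueckelberg hypermultiplet $\omega$. The topological and Stueckelberg masses are independent. For non-zero Stueckelberg mass, the component theory is ghost-free near its vacuum and has at most two derivatives. We then show that $N=3$ is maximal. The non-Abelian extended JP-model is not a consistent truncation of any ghost-free two-derivative theory with $N\ge4$, whatever fields are added, provided that its massive vector particles carry no central charge. This proviso holds automatically if no further massive vectors are added.

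---

**1. Introduction.** A Chern-Simons (CS) term makes a three-dimensional gauge field massive at the cost of parity [1]. Jackiw and Pi restored parity by coupling the Yang-Mills (YM) field strength to a second vector of opposite parity [2]. Their model has more gauge symmetry at the quadratic level than in the interacting theory, which obstructs ordinary perturbation theory. Its Hamiltonian and BRS structures have been analyzed in [3].

Nishino and Rajpoot [4] added a kinetic term for the Stueckelberg scalar of the model, and constructed an $N=1$ supersymmetrization of the result. With independent couplings, their extended JP-model reads

$$\mathcal L=-\tfrac14\langle F_{\mu\nu},F^{\mu\nu}\rangle-\tfrac14\langle G_{\mu\nu},G^{\mu\nu}\rangle-\tfrac12M^2\langle H_\mu,H^\mu\rangle+\tfrac12m\,\epsilon^{\mu\nu\rho}\langle B_\mu,F_{\nu\rho}\rangle\,,\tag{1.1}$$

$$H_\mu\equiv B_\mu+D_\mu C\,,\qquad G_{\mu\nu}\equiv2D_{[\mu}H_{\nu]}=2D_{[\mu}B_{\nu]}+[F_{\mu\nu},C]\,.\tag{1.2}$$

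The signature is $(-++)$. All fields take values in a compact simple Lie algebra $\mathfrak g$, with $\langle X,Y\rangle=X^IY^I$ and $[X,Y]^I=gf^{IJK}X^JY^K$, $g\neq0$. The model of [4] has $g=M=m$, and its scalar is $m$ times ours. The original JP-model has $M=0$.

More supersymmetry is known for related systems. Topologically massive YM theory has an $N=3$ extension [5][6]. The Abelian $B\wedge F$ coupling has an $N=4$ extension [7], but the same construction does not cover non-Abelian groups [8]. For (1.1) itself we know of no result beyond $N=1$. In this paper we establish the following.

**(I)** For all $g,m,M$, there is a parity-invariant action with off-shell $N=3$ supersymmetry that has (1.1) as a consistent truncation.

**(II)** For $M>0$, this action reduces near its vacuum to a ghost-free two-derivative theory with no vector fields beyond those of the JP-model.

**(III)** For $M>0$, there is no ghost-free two-derivative supersymmetrization with $N\ge4$ in which the JP vector particles are neutral under the central charges. Arbitrary extra vectors, scalars and spinors are allowed here.

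We use several existing tools: $N=3$ harmonic superspace [5][9][10], the $\omega$-hypermultiplet as a Stueckelberg field, familiar from four dimensions [11][12], and the conversion of YM into CS gaugings [13][14]. It is also known that $N=4$ supersymmetry restricts CS gaugings [14][15]. The new points are the action (3.7), and the identity (6.8) that makes the restriction decisive for the JP-model.

Section 2 rewrites the bosonic model as a CS theory. The action is given in section 3, and section 4 completes (I) with its field equations and truncation. Sections 5 and 6 prove (II) and (III). We conclude in section 7.

**2. Extended JP-Model as a Chern-Simons Theory.** We write $X\cdot Y\equiv\langle X_\mu,Y^\mu\rangle$, $(D\times X)^\mu\equiv\epsilon^{\mu\nu\rho}D_\nu X_\rho$, $\tilde F^\mu\equiv\frac12\epsilon^{\mu\nu\rho}F_{\nu\rho}$ and $\tilde G\equiv D\times H$. Then

$$\mathcal L=\tfrac12\tilde F\cdot\tilde F+\tfrac12\tilde G\cdot\tilde G-\tfrac12M^2H\cdot H+mB\cdot\tilde F\,.\tag{2.1}$$

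In this section $M>0$. The gauge algebra of (2.1) is $\mathfrak g\ltimes\mathfrak g$ [2], and the conversion of [13][14] doubles it. To describe the result, take commuting symbols $s,t$ with $s^2=t^2=0$, and define

$$\mathfrak k\equiv\mathfrak g\oplus\mathfrak n\,,\qquad\mathfrak n\equiv s\mathfrak g\oplus t\mathfrak g\oplus st\,\mathfrak g\,.\tag{2.2}$$

For polynomials $a,b$ in $s,t$, a non-degenerate invariant form on $\mathfrak k$ is

$$\langle aX,bY\rangle_{\mathfrak k}\equiv\tau(ab)\langle X,Y\rangle\,,\qquad\tau(1)=\tau(t)=0\,,\quad\tau(s)=m\,,\quad\tau(st)=1\,,\tag{2.3}$$

where $\tau$ is linear. The ideal $\mathfrak n$ is two-step nilpotent. We give it the positive norm $\|\cdot\|$ in which

$$e_1X\equiv sX/M\,,\qquad e_2X\equiv tX\,,\qquad e_3X\equiv stX\tag{2.4}$$

are three orthogonal isometric copies of $\mathfrak g$.

Introduce the connection $\mathcal A=A+\mathcal A^{\mathfrak n}$ with $\mathcal A^{\mathfrak n}=sB+t\sigma+st\,\pi$, and the scalar $\Omega=sC+tC'+st\,C''$. The $\mathfrak n$-part of $e^{-\Omega}(\partial_\mu+\mathcal A_\mu)e^{\Omega}$ is

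$$J_\mu=\mathcal A^{\mathfrak n}_\mu+D_\mu\Omega+[\mathcal A^{\mathfrak n}_\mu,\Omega]+\tfrac12[D_\mu\Omega,\Omega]\,.\tag{2.5}$$

It is invariant under $\mathfrak n$-gauge transformations and covariant under $\mathfrak g$. Consider

$$\mathcal L'=\tfrac12\epsilon^{\mu\nu\rho}\big\langle\mathcal A_\mu,\partial_\nu\mathcal A_\rho+\tfrac13[\mathcal A_\nu,\mathcal A_\rho]\big\rangle_{\mathfrak k}-\tfrac12\|J_\mu\|^2\,.\tag{2.6}$$

In the gauge $\Omega=0$, and up to a total derivative,

$$\mathcal L'=\pi\cdot\tilde F+\sigma\cdot(D\times B)+mB\cdot\tilde F-\tfrac12\big(\pi\cdot\pi+\sigma\cdot\sigma+M^2B\cdot B\big)\,.$$

Eliminating $\pi$ and $\sigma$ returns (2.1) at $C=0$. The extended JP-model is therefore a CS-gauged sigma model whose target is the group $\mathcal O\equiv\exp\mathfrak n$, with the left-invariant metric (2.4).

We need some notation for a general CS-gauged sigma model with target metric $h$. The covariant derivative is $D_\mu\phi=\partial_\mu\phi+k(\mathcal A_\mu)$, where the Killing vectors obey $k([x,y])=-[k(x),k(y)]$. At a vacuum $o$, define a map $\Phi$ from the tangent space to the gauge algebra, and a symmetric matrix $\mathfrak m$, by

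$$\langle\Phi v,y\rangle_{\mathfrak k}=h\big(v,k(y)\big)\,,\qquad\mathfrak m\,v\equiv k(\Phi v)\big|_o\,.\tag{2.7}$$

Let $U_\mu$ be the linearization of $D_\mu\phi$. The vector field equation gives$^{1)}$

$$\partial\times U\doteq\mathfrak m\,U\,.\tag{2.8}$$

An eigenvector of $\mathfrak m$ with eigenvalue $\lambda\ne0$ describes one state of mass $|\lambda|$ and spin $\mathrm{sgn}\,\lambda$. A null vector describes a scalar. That scalar is massless if the null vector is tangent to the gauge orbit, because the potential is gauge invariant.

For (2.6), suppressing the common factor $X\in\mathfrak g$, we find

$$\Phi e_1=Mt\,,\qquad\Phi e_2=s-m\,st\,,\qquad\Phi e_3=1-mt\,,\tag{2.9a}$$

$$\mathfrak me_1=Me_2\,,\qquad\mathfrak me_2=Me_1-me_3\,,\qquad\mathfrak me_3=-me_2\,.\tag{2.9b}$$

The eigenvalues are $0$ and $\pm m_*$, with $m_*\equiv\sqrt{m^2+M^2}$. For each generator of $\mathfrak g$, the model thus has one massless state and two states of mass $m_*$ with spins $\pm1$.

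$^{1)}$ The symbol $\doteq$ denotes a field equation.

**3. N = 3 Superinvariant Action.** We use the following facts about $N=3$ harmonic superspace, all collected in section 2 of [10].

(a) Analytic superfields depend on $(x^\mu,\theta^{++}_\alpha,\theta^0_\alpha,u^\pm_i)$, where the $u^\pm_i$ are harmonics for the R-symmetry group $SU(2)_R$. On them the harmonic derivative acts as

$$D^{++}=\partial^{++}+2i\theta^{++\alpha}\theta^{0\beta}\partial_{\alpha\beta}+\theta^{++\alpha}\frac{\partial}{\partial\theta^{0\alpha}}\,.\tag{3.1}$$

The pairing $(X,Y)\equiv\int d\zeta^{(-4)}\langle X,Y\rangle$ of analytic superfields of total charge $+4$ is invariant under $N=3$ supersymmetry and $SU(2)_R$. It picks out the coefficient of $(\theta^{++})^2(\theta^0)^2$ and integrates it over $x$ and $u$. The derivative $D^{++}$ may be integrated by parts.

(b) A real analytic prepotential $V^{++}$ defines $\nabla^{++}=D^{++}+[V^{++},\,\cdot\,]$ and transforms as $\delta V^{++}=-\nabla^{++}\Lambda$. It determines $V^{--}$ through the harmonic zero-curvature equation. The field strength $W^{++}\propto D^{++\alpha}D^{++}_\alpha V^{--}$ is analytic and local in $x$, and satisfies

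$$\delta W^{++}=[\Lambda,W^{++}]\,,\qquad\nabla^{++}W^{++}\equiv0\,.\tag{3.2}$$

(c) There is a CS action with $\delta I_{\rm CS}=(\delta V^{++},W^{++})$. In Wess-Zumino (WZ) gauge, $V^{++}$ contains $A_\mu$ and a triplet $\varphi^{ij}$ at order $\theta^2$, four spinors at order $\theta^3$, and a triplet $X^{ij}$ at order $\theta^4$. Then $I_{\rm CS}$ is the ordinary CS term plus derivative-free terms: $\varphi^{ij}X_{ij}$, a cubic in $\varphi$, and a non-degenerate bilinear in the spinors.

To fix normalizations, associate charge-two superfields with a vector $Y_\mu(x)$ and a scalar $y(x)$:

$$\widehat Y\equiv2i\theta^{++\alpha}\theta^{0\beta}(\gamma^\mu)_{\alpha\beta}Y_\mu\,,\qquad\check y\equiv2i\theta^{++\alpha}\theta^0_\alpha\,y\,.\tag{3.3}$$

We rescale the measure by a real constant so that

$$(\widehat Y,\widehat Y)=\int d^3x\,Y\cdot Y\,,\qquad(\check y,\check y)=-\int d^3x\,\langle y,y\rangle\,,\qquad(\widehat Y,\check y)=0\,.\tag{3.4}$$

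We normalize $I_{\rm CS}$ so that its vector part has the coefficient displayed in (2.6). This also fixes $W^{++}$.

Let $W'[X]$ and $W''[X,Y]$ be the first and second variations of $W^{++}$ with respect to $V^{++}$. By (c), the expressions $(X,W'[Y])$ and $(X,W''[Y,Z])$ are totally symmetric. The two relations (3.2) imply

$$W'[\nabla^{++}\Lambda]=[W^{++},\Lambda]\,,\qquad\nabla^{++}W'[X]=[W^{++},X]\,.\tag{3.5}$$

Our superfields are $V^{++}$ and two real analytic adjoint superfields, $B^{++}$ and $\omega$, of charges $2$ and $0$. The counterparts of (1.2) are

$$H^{++}\equiv B^{++}+\nabla^{++}\omega\,,\qquad G^{++}\equiv W'[H^{++}]=W'[B^{++}]+[W^{++},\omega]\,,\tag{3.6}$$

and the action is

$$\boxed{\;I=\tfrac12(W^{++},W^{++})+\tfrac12(G^{++},G^{++})-\tfrac12M^2(H^{++},H^{++})+m\,(B^{++},W^{++})\;}\tag{3.7}$$

It is polynomial when $V^{++}$ and $B^{++}$ are in WZ gauge. Each of its four terms has the following invariances.

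(i) *Supersymmetry and $SU(2)_R$.* Every integrand is analytic, has charge $+4$, and contains no explicit $\theta$ or $u$. The superfields are unconstrained, so the $N=3$ algebra closes off shell.

(ii) *YM gauge symmetry.* The superfields $W^{++}$, $B^{++}$ and $H^{++}$ are covariant. So is $G^{++}$, being the variation of a covariant superfield in a covariant direction.

(iii) *The second gauge symmetry.* Under $\delta_\beta B^{++}=\nabla^{++}\beta$ and $\delta_\beta\omega=-\beta$, both $H^{++}$ and $G^{++}$ are inert. The last term changes by $-m(\beta,\nabla^{++}W^{++})=0$.

(iv) *Parity.* A reflection acts on spinor indices by a real matrix of determinant $-1$. It preserves the harmonic derivatives and reverses $\epsilon^{\alpha\beta}$. The measure contains two factors of $\epsilon^{\alpha\beta}$, and the definition of $W^{++}$ contains one. If $V^{++}$ is even, $W^{++}$ is therefore odd. We take $B^{++}$ and $\omega$ to be odd. Then $H^{++}$ is odd, $G^{++}$ is even, and every term is invariant.

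**4. Consistency of Field Equations.** Since $(B^{++},W^{++})=(H^{++},W^{++})$, the symmetry of $W'$ and $W''$ gives

$$\frac{\delta I}{\delta B^{++}}=W'[G^{++}]-M^2H^{++}+mW^{++}\doteq0\,,\tag{4.1a}$$

$$\frac{\delta I}{\delta\omega}=M^2\nabla^{++}H^{++}-[W^{++},G^{++}]\doteq0\,,\tag{4.1b}$$

$$\frac{\delta I}{\delta V^{++}}=W'[W^{++}+mH^{++}]+W''[H^{++},G^{++}]+\Big[\omega,\frac{\delta I}{\delta B^{++}}\Big]\doteq0\,.\tag{4.1c}$$

By (3.2) and (3.5), the integrability condition of (4.1a) is exactly (4.1b):

$$\nabla^{++}\frac{\delta I}{\delta B^{++}}+\frac{\delta I}{\delta\omega}\equiv0\,.\tag{4.2}$$

This is the $N=3$ form of the divergence identity checked in components in [4].

We next recover (1.1). Consider the configurations invariant under $SU(2)_R$ and under $\theta\to-\theta$. The group $SU(2)_R$ leaves $\theta^{++}$ and $\theta^0$ fixed and acts transitively on the harmonics. An invariant superfield therefore has $u$-independent coefficients, and its whole charge is carried by even monomials in $\theta$. The most general such configuration is

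$$V^{++}=\widehat A+\check a\,,\qquad B^{++}=\widehat B+\check b\,,\qquad\omega=C+i(\theta^0)^2f\,.\tag{4.3}$$

A product of three $\theta^0$'s vanishes, so (3.1) gives $\nabla^{++}\big(i(\theta^0)^2f\big)=\check f$. Gauge parameters $\Lambda$ and $\beta$ proportional to $(\theta^0)^2$ thus remove $a$ and $b$. After that, $\nabla^{++}C=\widehat{DC}$.

The field strength $W^{++}$ is also invariant, so it has the form $\widehat Y+\check y$. The $(\theta^{++})^2$-term of the Bianchi identity (3.2) sets $y=0$. Fact (c) with $\delta V^{++}=\widehat{\delta A}$ gives $\int\delta A\cdot Y=\int\delta A\cdot\tilde F$. Hence

$$W^{++}=\widehat{\tilde F}\,,\qquad H^{++}=\widehat H+\check f\,,\qquad G^{++}=\widehat{D\times H}+[W^{++},i(\theta^0)^2f]=\widehat{\tilde G}\,.\tag{4.4}$$

For $G^{++}$ we varied the first relation in the direction $\widehat H$, and applied (3.5) to $\check f$. The commutator vanishes because it has three $\theta^0$'s. With (3.4), the action becomes

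$$I=\int d^3x\,\Big(\mathcal L+\tfrac12M^2\langle f,f\rangle\Big)\,.\tag{4.5}$$

This is the extended JP-model together with a decoupled auxiliary field, as in [4].

The truncation is consistent. On an invariant configuration the left-hand sides of (4.1) are themselves invariant. Those of (4.1a) and (4.1c) have the form $\widehat Y+\check y$. That of (4.1b) is a combination of $(\theta^{++})^2$ and $(\theta^{++})^2(\theta^0)^2$. Each of these coefficients pairs with a field retained in (4.3), so the equations of the discarded fields hold identically. This proves (I).

Nothing in sections 3 and 4 required $M\neq0$. At $M=0$, (3.7) is an $N=3$ supersymmetrization of the *original* JP-model. Contrary to the argument in [4], supersymmetry alone does not require a kinetic term for $C$. That term is needed for a regular perturbation theory, and we assume $M>0$ from now on.

**5. Component Re-Formulation.** The superfield $\omega$ has infinitely many components. We now show that all but finitely many can be eliminated locally.

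First we pass to the CS form. Let $\mathcal V^{++}=V^{++}+sB^{++}+t\Sigma^{++}+st\,\Pi^{++}$, and let $\Omega=s\omega+t\omega'+st\,\omega''$ now be an analytic superfield. Define $J^{++}$ by (2.5), with $\mathcal A\to\mathcal V^{++}$ and $D\to\nabla^{++}$, and set

$$I'=I_{\rm CS}[\mathcal V^{++}]-\tfrac12\int d\zeta^{(-4)}\|J^{++}\|^2\,.\tag{5.1}$$

Here the CS action of $\mathfrak k$ is obtained by expanding that of $\mathfrak g$ in $s,t$ and applying $\tau$:

$$I_{\rm CS}[\mathcal V^{++}]=(\Pi^{++},W^{++})+(\Sigma^{++},W'[B^{++}])+m(B^{++},W^{++})\,.\tag{5.2}$$

In the gauge $\Omega=0$, the superfields $\Pi^{++}$ and $\Sigma^{++}$ are auxiliary, and eliminating them gives (3.7) at $\omega=0$. So $I'$ is equivalent to $I$. We analyze $I'$ with $\mathcal V^{++}$ in WZ gauge and $\Omega$ unrestricted.

*First, the auxiliary modes.* Use the odd coordinates $\theta^{+i}_\alpha$ defined by $\theta^{++}=\theta^{+i}u^+_i$ and $\theta^0=\theta^{+i}u^-_i$. In these coordinates the last term of (3.1) is absorbed into $\partial^{++}$. Expand

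$$\Omega=\sum_{n=0}^4(\theta^+)^n\,\Omega_n(x,u)\,.$$

The coefficient $\Omega_n$ has charge $-n$, and so contains the harmonic spins $l\ge n/2$.

The part of the quadratic action with no $x$-derivatives and no gauge fields pairs $\Omega_{4-n}$ with $(\partial^{++})^2\Omega_n$. The operator $(\partial^{++})^2$ maps charge $-n$ to charge $4-n$. It is non-zero on spin $l$ precisely when $l\ge\max(n/2,\,2-n/2)$. The null modes of the pairing are therefore $l=0,1$ in $\Omega_0$ and $l=\frac12$ in $\Omega_1$. They are four real scalars and four Majorana spinors for each generator of $\mathfrak n$. We call all other modes auxiliary.

*Second, their elimination.* Give weight 1 to $\partial_\mu$, and weight $n/2$ to the coefficient of $\theta^n$ in any superfield. The sigma-model lagrangian in (5.1) is then homogeneous of weight 2. Varying the auxiliary modes of $\Omega_{4-n}$ gives an equation of weight $n/2$ for the auxiliary modes of $\Omega_n$.

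For $n=0$ this equation is $(\partial^{++})^2\Omega_0+O(\Omega_0^2)=0$. It is polynomial in $\Omega_0$ and its first two $\partial^{++}$-derivatives, and has no $x$-derivatives. Now $\partial^{++}$ is the Cauchy-Riemann operator on $S^2$, which is elliptic. On the auxiliary modes, $(\partial^{++})^2$ is therefore an isomorphism of Sobolev spaces $H^{r+2}\to H^r$. For $r\ge2$ these spaces are algebras. The implicit function theorem then gives the auxiliary modes of $\Omega_0$ as analytic functions of the physical scalars near zero.

For $n>0$, weight counting makes the equation linear in $\Omega_n$. Its operator depends only on $\Omega_0$ and reduces to $(\partial^{++})^2$ at $\Omega_0=0$, so it is invertible nearby. Its source is built from the lower $\Omega_{n'}$, their $x$-derivatives, and the components of $\mathcal V^{++}$. Solving in the order $n=1,\dots,4$ gives expressions that are local in $x$ and have the correct weights.

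The residual gauge transformations act affinely on $\Omega$ with $u$-independent coefficients, since $\mathfrak n$ is two-step nilpotent. They preserve the split into physical and auxiliary modes, and extend the solution to a neighborhood of the whole orbit $\mathcal O$.

*Third, the vector multiplet.* The resulting lagrangian still has weight 2. It therefore has at most two derivatives, is linear in $X^{ij}$ and in the spinors of $\mathcal V^{++}$, and is at most quadratic in $\varphi^{ij}$. By (c), the $X^{ij}$-equation fixes $\varphi^{ij}$ as a function of the physical scalars, and the spinors are eliminated algebraically. This produces only a potential and Yukawa couplings.

We are left with a CS-gauged sigma model with the same gauge algebra $\mathfrak k$ as (2.6). It has $12\dim\mathfrak g$ scalars and as many Majorana spinors. At the origin its kinetic terms are those of free $\omega$-hypermultiplets, in which the singlet, the triplet and the spinors enter with a common sign [11]. The singlets have the positive metric (2.4). Hence the target metric is positive near $\mathcal O$, and it is hyperkähler by $N=3$ supersymmetry [16]. This proves (II).

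The spectrum now follows from section 2. The JP states are $SU(2)_R$ singlets, the supercharges form a triplet, and there are no central charges. Acting with zero to three supercharges on each JP state gives $1+3+3+1$ states. These exhaust the $12+12$ states available for each generator of $\mathfrak g$, as shown in Table 1.

| Generated from | Mass | Content |
|---|---|---|
| Spin $+1$ | $m_*$ | spins $+1,\ 3\times(+\frac12),\ 3\times0,\ -\frac12$ |
| Spin $-1$ | $m_*$ | spins $-1,\ 3\times(-\frac12),\ 3\times0,\ +\frac12$ |
| Massless state | $0$ | 4 bosons, 4 fermions |

Table 1: Physical States for Each Generator of $\mathfrak g$

**6. Obstruction to N ≥ 4.** Two-derivative gauge theories in three dimensions can be written as CS-gauged sigma models, even when they have scalar-dependent YM terms and Pauli couplings [13][14]. We take this form as the definition of our class. A member has a gauge algebra $\mathfrak k'$ with a non-degenerate invariant form, and a target $(\mathcal M,h)$ with $h$ positive definite.

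Rigid $N$-extended supersymmetry requires $N-1$ parallel, mutually anticommuting, orthogonal complex structures $E_2,\dots,E_N$ on $\mathcal M$, invariant under the gauge group [16][17]. With $E_1\equiv1$, and up to normalization, the transformation rules have the form

$$\delta\phi=\bar\epsilon^aE_a\psi\,,\qquad\delta\psi=\gamma^\mu\epsilon^aE_a^TD_\mu\phi+R_a(\phi)\epsilon^a+O(\psi^2)\,,\qquad\delta\mathcal A_\mu=\bar\epsilon^a\gamma_\mu Y_a(\phi)\psi\,.\tag{6.1}$$

We will not need the functions $R_a$ and $Y_a$.

We call such a theory a *supersymmetrization* of (2.6) if three conditions hold:

- The algebra $\mathfrak k'$ contains $\mathfrak k$ with its form (2.3).
- There is a supersymmetric vacuum $o$ whose $\mathfrak k$-orbit is $\mathcal O$, with the metric (2.4).
- For $\mathfrak k$-valued gauge fields, $\mathcal O$-valued scalars and $\psi=0$, the equations of all other fields hold identically.

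The theory of section 5 is an example with $N=3$.

The last condition has two consequences. The equations of the extra gauge fields require $\Phi(T_o\mathcal O)\subset\mathfrak k$, so (2.9) remains valid in the larger theory. The equations of the extra scalars require the second fundamental form of $\mathcal O$ to vanish, so $\mathcal O$ is totally geodesic.

The most general supersymmetry algebra is

$$\{Q^a_\alpha,Q^b_\beta\}=2\delta^{ab}P_{\alpha\beta}+\epsilon_{\alpha\beta}Z^{ab}\,,\tag{6.2}$$

where the internal generators $Z^{ab}$ need not be central in three dimensions [18]. The precise form of (III) is:

> *There is no supersymmetrization with $N\ge4$ in which the $Z^{ab}$ annihilate the JP states of spin $\pm1$. The condition on $Z^{ab}$ holds automatically if these are the only adjoint states of mass $m_*$ and spin $\pm1$.*

For the second sentence, note that $Z^{ab}$ commutes with the Poincaré group and with $\mathfrak g$. It therefore acts within each of the two eigenspaces $\mathfrak m=\pm m_*$ of the JP-model. On these real fields it is a real antisymmetric matrix commuting with the adjoint action of $\mathfrak g$, and it vanishes by Schur's lemma.

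For the first sentence, suppose that such a theory exists. We reach a contradiction in five steps. Throughout, $\zeta$ is a commuting real spinor and $n^\mu\equiv\bar\zeta\gamma^\mu\zeta$, so that $\bar\zeta\zeta=0$ and $n^\mu\gamma_\mu\zeta=0$. We write $Q_a(\zeta)\equiv\zeta^\alpha Q^a_\alpha$.

*Step 1: the $Z^{ab}$ are central.* This is the known fact that a non-central extension forces a mass gap [19]. The theory has massless one-particle states. At a null momentum $p$, choose $\zeta$ with $n\propto p$. Then $Q_a(\zeta)^2=0$, and by hermiticity $Q_a(\zeta)=0$ on these states.

Let $\zeta'$ be independent of $\zeta$. For $a\ne b$ we have $Z^{ab}\propto\{Q_a(\zeta),Q_b(\zeta')\}$, so $Z^{ab}$ vanishes on the same states. The $Q_a(\zeta')$ generate a Clifford algebra there, and are linearly independent. The commutator $[Z^{ab},Q_c(\zeta')]$ is a linear combination of them that vanishes on these states. Its coefficients are therefore zero.

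*Step 2: the mass matrix is odd under a parallel involution.* Define

$$\Gamma\equiv E_2E_3E_4\,,\qquad P_\pm\equiv\tfrac12(1\pm\Gamma)\,.\tag{6.3}$$

The tensor $\Gamma$ is symmetric, parallel and gauge invariant, with $\Gamma^2=1$. It distinguishes hypermultiplets from twisted hypermultiplets [14][16].

Linearize (6.1), and set $U_n\equiv n^\mu U_\mu$, $\partial_n\equiv n^\mu\partial_\mu$ and $\chi\equiv\bar\zeta\psi$. The terms with $R_a$ and $Y_a$ drop out by the two identities for $\zeta$. Thus $Q_a(\zeta)$ acts as $U_n\to E_a\partial_n\chi$ and $\chi\to E_a^TU_n$. It follows that, up to a non-zero constant,

$$S\equiv Q_1(\zeta)Q_2(\zeta)Q_3(\zeta)Q_4(\zeta):\qquad U_n\ \to\ \Gamma\,\partial_n^2U_n\,.\tag{6.4}$$

In the rest frame of a massive particle, $Q_a(\zeta)$ is the sum of an operator $q_a$ that lowers the spin by $\frac12$ and its adjoint. By (2.8), no state has spin above 1, so the $q_a^\dagger$ annihilate a JP state of spin $+1$. The central charges vanish on this state and on its descendants, so there $\{q_a^\dagger,q_b\}=0$ for $a\neq b$. Hence $S$ acts on the state as $q_1q_2q_3q_4$, and produces a state of the same mass and spin $-1$.

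Comparison with (6.4) shows that $\mathfrak m\Gamma v=-m_*\Gamma v$ whenever $v\in T_o\mathcal O$ has $\mathfrak mv=m_*v$. The same argument applies with the signs reversed. If $v\in T_o\mathcal O$ has $\mathfrak mv=0$, the corresponding state is massless. So is its image under $S$, and thus $\mathfrak m\Gamma v=0$. Altogether,

$$\mathfrak mP_\pm v=P_\mp\mathfrak mv\qquad\text{for all }v\in T_o\mathcal O\,.\tag{6.5}$$

The vectors $P_\pm v$ need not be tangent to $\mathcal O$.

*Step 3: a cubic identity.* Let $\nabla$ be the Levi-Civita connection of $h$. Since $\Gamma$ is parallel and gauge invariant, it commutes with $\nabla k(y)$ for every $y\in\mathfrak k'$. Hence $k_\pm(y)\equiv P_\pm k(y)$ are Killing vectors, and each of $k_+$ and $k_-$ obeys the same commutation relations as $k$.

For $v\in T_o\mathcal O$, put $\Phi_\pm v\equiv\Phi P_\pm v$. By (6.5), the Killing vector $k_\pm(\Phi_\pm v)$ takes the value $P_\pm\mathfrak mP_\pm v=0$ at $o$. For $v_1,v_2,v_3\in T_o\mathcal O$, define

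$$\xi_v\equiv k_+(\Phi_+v)+k_-(\Phi_-v)\,,\qquad c(v_1,v_2,v_3)\equiv h\big(\nabla_{v_2}\xi_{v_1},v_3\big)\big|_o\,.$$

Write $\{x,y,z\}\equiv\langle[x,y],z\rangle_{\mathfrak k'}$, which is totally antisymmetric. By (2.7), $\langle y,\Phi_\pm v\rangle_{\mathfrak k'}=h(k_\pm(y),v)$ at $o$. The commutator of two vector fields that vanish at $o$ also vanishes there, so

$$\{\Phi_\pm v_1,\Phi_\pm v_2,\Phi_\pm v_3\}=0\,.\tag{6.6}$$

Next, for $y\in\mathfrak k$,

$$\{\Phi_\pm v_1,\Phi_\pm v_2,y\}=h\big(k_\pm([y,\Phi_\pm v_1]),v_2\big)=-h\big(\nabla_{k(y)}k_\pm(\Phi_\pm v_1),v_2\big)\,.$$

Summing over the sign and using the Killing equation, we get

$$\sum_\pm\{\Phi_\pm v_1,\Phi_\pm v_2,y\}=c\big(v_1,v_2,k(y)\big)\,.\tag{6.7}$$

The left-hand side is antisymmetric in $v_1,v_2$, and the vectors $k(y)$ span $T_o\mathcal O$. By the Killing equation, $c$ is also antisymmetric in its last two arguments. So $c$ is a three-form.

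Now expand $\{\Phi v_1,\Phi v_2,\Phi v_3\}$ with $\Phi=\Phi_++\Phi_-$. The two terms with three equal signs vanish by (6.6). Each of the other six terms has exactly one pair of equal signs. Grouping them by that pair, and applying (6.7) with $y=\Phi v_i\in\mathfrak k$, we obtain

$$\{\Phi v_1,\Phi v_2,\Phi v_3\}=c(v_1,v_2,\mathfrak mv_3)+c(v_2,v_3,\mathfrak mv_1)+c(v_3,v_1,\mathfrak mv_2)\,.\tag{6.8}$$

*Step 4: $c$ vanishes on the center of $\mathfrak n$.* As $\mathcal O$ is totally geodesic, the tangential part of $\xi_v$ is a Killing vector of $\mathcal O$. It vanishes at $o$, and its derivative there is the linear map $a_v$ on $\mathfrak n$ with $h(a_vv_2,v_3)=c(v,v_2,v_3)$.

Split $\mathfrak n=\mathfrak v\oplus\mathfrak z$, with $\mathfrak v=s\mathfrak g\oplus t\mathfrak g$ and $\mathfrak z=st\,\mathfrak g$. Define $\kappa>0$ by $-\mathrm{tr}(\mathrm{ad}X\,\mathrm{ad}Y)=\kappa\langle X,Y\rangle$. The standard curvature formulas for two-step nilpotent groups [20] give

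$$\mathrm{Ric}=\frac{\kappa}{2M^2}\big(-h|_{\mathfrak v}+h|_{\mathfrak z}\big)\,.\tag{6.9}$$

Every local isometry of $\mathcal O$ therefore preserves the two left-invariant distributions $\mathfrak v$ and $\mathfrak z$. It then also preserves the map $\Lambda^2\mathfrak v\to\mathfrak z$ induced by the bracket of vector fields. Thus each $a_v$ is a derivation of $\mathfrak n$ that preserves $\mathfrak v$ and $\mathfrak z$.

In particular, $c(v,w,z)=0$ for all $v\in\mathfrak n$, $w\in\mathfrak v$ and $z\in\mathfrak z$. By total antisymmetry, $a_z$ vanishes on $\mathfrak v$. Being a derivation, it also vanishes on $[\mathfrak v,\mathfrak v]=\mathfrak z$. So $c$ is zero whenever one of its arguments lies in $\mathfrak z=e_3\mathfrak g$.

*Step 5: the contradiction.* Choose $X,Y,Z\in\mathfrak g$ with $\langle[X,Y],Z\rangle\neq0$, and evaluate (6.8) on $(e_2X,e_3Y,e_3Z)$. Every term on the right keeps an argument in $\mathfrak z$, and vanishes. By (2.9a), the left-hand side is $\langle[X,Y],Z\rangle$ times

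$$\tau\big((s-m\,st)(1-mt)^2\big)=\tau(s-3m\,st)=-2m\,.$$

Hence $m=0$, and then $\mathfrak me_3=0$ by (2.9b).

Now evaluate (6.8) on $(e_1X,e_2Y,e_3Z)$. The first term on the right contains $\mathfrak me_3=0$, and the other two have an argument in $\mathfrak z$. The left-hand side is $\tau(Mts)\langle[X,Y],Z\rangle=M\langle[X,Y],Z\rangle$. This forces $M=0$, contrary to our assumption, and proves (III).

**7. Concluding Remarks.** We have shown that the extended JP-model admits off-shell $N=3$ supersymmetry with parity intact, for arbitrary couplings. Within the class of section 6, and with central charges vanishing on the JP vectors, this is the maximum. The statement includes the point $g=M=m$ studied in [4].

Lower supersymmetry follows by the truncation argument of section 4. The fields invariant under $(-1)^F$ times an R-rotation by $\pi$ about the third axis form an $N=2$ theory. Requiring also invariance under rotations about the first axis leaves an $N=1$ theory with the physical field content of [4].

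The obstruction to $N=4$ is not visible in the spectrum. The two massive rows of Table 1 together have the spins of a single $N=4$ multiplet. The Abelian model indeed has an $N=4$ extension, obtained by adding a Stueckelberg twisted hypermultiplet to the coupling of [7]. What fails in the non-Abelian model is the nilpotent bracket $[sX,tY]=st[X,Y]$, which is the CS image of the term $[F_{\mu\nu},C]$ in (1.2).

Our results are classical, and the hyperkähler metric has been constructed only in a neighborhood of $\mathcal O$. Two possibilities for $N\ge4$ are not covered by our proof. One is to allow higher-derivative couplings. The other is to add vector particles degenerate with the JP vectors, into which the latter are rotated by a central charge.
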